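\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\toL}{\stackrel{L}{\longrightarrow}}

\begin{document}
\title{Law of the Log Determinant of a Sample Covariance Matrix\\
under a Second Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the log determinant of the sample covariance matrix when the standardized data have
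i.i.d.\ entries, assuming only that their variance is finite. Uniformly over all dimensions
$p\le n$, its distribution is shown to be close in Kolmogorov distance to a translate of an
explicit sum of independent variables. The error is polynomially small in $n$ if some moment of
order greater than two is finite. No translation is needed if some moment of order greater than
$8/3$ is finite, and this exponent is sharp. As consequences we obtain necessary and sufficient
conditions for the central limit theorem of Cai, Liang and Zhou, for Girko's logarithmic law, and
for consistency of the usual estimator of the log determinant. Non-Gaussian limits are also found.
\end{abstract}

\section{Introduction}

The log determinant of a sample covariance matrix enters likelihood ratio tests, discriminant
analysis, entropy estimation and the volume of random parallelotopes. For a $p$-dimensional
Gaussian sample with $n$ degrees of freedom, Cai, Liang and Zhou \cite{CLZ} proved that, for every
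sequence $p=p(n)\le n$,
\begin{equation}\label{clz}
\frac{\log\det\hat\Sigma-\tau_{n,p}-\log\det\Sigma}{\sigma_{n,p}}\toL\cN(0,1).
\end{equation}
Here, with $m_k=n-k+1$ and $\psi$ the digamma function,
\[
\tau_{n,p}=\sum_{k=1}^p\Big[\psi\Big(\frac{m_k}2\Big)-\log\frac n2\Big],\qquad
\sigma_{n,p}^2=\sum_{k=1}^p\frac2{m_k}.
\]
Their proof rests on Bartlett's decomposition into independent factors, which is special to
Gaussian data.

Extensions to other data have required a fourth moment, or nearly so. The case $p/n\to r\in(0,1)$
follows from Bai and Silverstein \cite{BS}. For square matrices the result is Girko's logarithmic
law \cite{Girko}. It was proved by Nguyen and Vu \cite{NV} for subexponential entries and by Bao,
Pan and Zhou \cite{BPZ} under a fourth moment. Wang, Han and Pan \cite{WHP} treated $p/n\to1$.

The closest work to ours is that of Liu, Shao, Shi and Xu \cite{LSSX}, on square matrices with
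independent, not necessarily identically distributed, entries $a$. They prove Girko's law when
$a^4/\sqrt{\log(e+|a|)}$ is uniformly integrable. For entries with bounded densities, they show
that the scale is unchanged when $a^4/\log(e+|a|)$ is uniformly integrable, and that normality
persists when $\E a^4/\log^\beta(e+|a|)$ is bounded for some $\beta$. They also give sharpness
examples and Berry--Esseen bounds of logarithmic order. Under polynomially heavier, regularly
varying tails, central limit theorems are known for resolvent traces \cite{BM,Mal} and for the log
determinant of the sample \emph{correlation} matrix, the latter for tail index at least three
\cite{HP,LLXZ}.

In this paper we show that Bartlett's decomposition remains asymptotically valid for every entry
distribution with finite variance and every $p\le n$. No density, symmetry or regular variation is
assumed. The problem of finding the limit law is thereby reduced to the classical one for sums of
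independent variables. For instance, a square matrix with i.i.d.\ standardized entries $\xi$ obeys
Girko's law if and only if
\[
\E[\xi^4;|\xi|\le t]=o(\sqrt{\log t}\,),\qquad t\to\infty .
\]

Section \ref{sec:law} states the approximation and the resulting limit laws. Section \ref{sec:est}
applies it to estimation. Section \ref{sec:disc} discusses the method and its limitations, and
Section \ref{sec:proofs} contains the proofs.

\section{Limiting Law of the Log Determinant}\label{sec:law}

Let $\xi$ be a real random variable with $\E\xi=0$ and $\E\xi^2=1$. Let $X=(x_{kj})$ be a
$p\times N$ matrix of independent copies of $\xi$, with rows $x_1,\dots,x_p$. We observe
$X_j=\mu+\Sigma^{1/2}(x_{1j},\dots,x_{pj})^T$, $j\le N$, where $\Sigma$ is positive definite. All
results hold for both of the following models:
\[
N=n+1,\quad\hat\Sigma=\frac1n\sum_j(X_j-\bar X)(X_j-\bar X)^T;\qquad
N=n,\quad\hat\Sigma=\frac1n\sum_j(X_j-\mu)(X_j-\mu)^T .
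\]
Let $B_k\sim\mathrm{Beta}(m_k/2,(N-m_k)/2)$ be independent of each other and of $X$, with $B_k=1$
if $m_k=N$. With $\log0=-\infty$, put
\[
\cL=\log\det\hat\Sigma-\log\det\Sigma,\qquad
\cM=\sum_{k=1}^p\log\frac{|x_k|^2B_k}{n}.
\]
For Gaussian $\xi$ these two variables have the same law. Write
$d_K(Y,Y')=\sup_y|\Pp(Y\le y)-\Pp(Y'\le y)|$, and define
\[
\eps_n=N\,\E\min(1,\xi^4/N^2),\qquad a_n=\E[\xi^2\min(\xi^2,n)] .
\]
By dominated convergence $\eps_n\to0$. Moreover $\eps_n\le N^{1-r/2}\E|\xi|^r$ for $2\le r\le4$.

\begin{theorem}[Approximate Bartlett Decomposition]\label{thm1}
There is an absolute constant $c>0$, and a constant $C$ depending only on the law of $\xi$, such
that for all $1\le p\le n$ and a suitable real number $b_{n,p}$,
\[
d_K(\cL,\ \cM+b_{n,p})\le C\eps_n^{\,c}.
\]
\end{theorem}

Since $d_K$ is invariant under affine maps, $\cL$ and $\cM+b_{n,p}$ have the same limit laws under
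every normalization. The next result tells when the translation can be dropped.

\begin{theorem}[Explicit Centering]\label{thm2}
{\rm(i)} Fix $\delta\in(0,1]$. If $p\le\eps_n^{\delta-3}$, then
$d_K(\cL,\cM)\le C\eps_n^{c_\delta}$, where $c_\delta>0$ and $C$ depends only on $\delta$ and the
law of $\xi$. In particular, if $\E|\xi|^r<\infty$ for some $r>8/3$, then
\[
\max_{p\le n}d_K(\cL,\cM)=O(n^{-c'})\quad\text{for some }c'=c'(r)>0.
\]
{\rm(ii)} If $\Pp(|\xi|>t)\sim Kt^{-\alpha}$ with $K>0$ and $2<\alpha<8/3$, and $p=n$, then
$d_K(\cL,\cM)\to1$.
\end{theorem}

We now turn to special cases. Below, $n\to\infty$ and $p=p(n)\le n$.

\begin{corollary}[Asymptotic Normality]\label{cor1}
Suppose that $|\xi|$ is not constant. Put $\zeta=\log(1+\xi^2/N)$ and
$s_n^2=\sigma_{n,p}^2-2p/n+pN\Var\zeta$. If $pN\,\E[\zeta^2;\zeta>\delta s_n]=o(s_n^2)$ for every
$\delta>0$, then $(\cL-c_n)/s_n\toL\cN(0,1)$ for some constants $c_n$.
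\end{corollary}

\begin{corollary}[Range of the Gaussian Formula]\label{cor2}
If $\limsup p/n<1$, then \eqref{clz} holds if and only if $\E\xi^4=3$. If $p/n\to1$, then
\eqref{clz} holds if and only if $a_n=o(\sigma_{n,p})$.
\end{corollary}

Let $\bar\cM$ denote $\cM$ with $|x_k|^2$ replaced by $\max(|x_k|^2,N/32)$. This makes the moments
finite, and it changes $\cM$ only with exponentially small probability.

\begin{corollary}[Square Matrices]\label{cor3}
Let $p=n=N$ and $h(t)=\E[\xi^4;|\xi|\le t]$. Consider the statement
\begin{equation}\label{girko}
\frac{\log|\det X|-c_n}{\sqrt{\frac12\log n}}\toL\cN(0,1).
\end{equation}
\begin{itemize}
\item[\rm(i)] It holds with $c_n=\frac12\log(n-1)!$ if and only if $h(t)=o(\sqrt{\log t}\,)$.
\item[\rm(ii)] It holds with some $c_n$ if and only if $h(t)=o(\log t)$.
\item[\rm(iii)] For $n\ge2$,
$d_K\big((\cL-\E\bar\cM)/\sqrt{\Var\bar\cM},\,\cN(0,1)\big)\le Ca_n(\log n)^{-3/2}$.
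\end{itemize}
\end{corollary}

The orders $\sqrt{\log t}$ and $\log t$, and the rate $(\log n)^{-3/2}$ under a fourth moment,
agree with those found in \cite{LSSX}. What is new in Corollary \ref{cor3} is that the conditions
are necessary for each individual law, and that (ii) and (iii) require no density. For power tails
there is a transition in the dimension at $p\asymp n^{\alpha/2-1}$.

\begin{corollary}[Power Tails]\label{cor4}
Let $\Pp(|\xi|>t)\sim Kt^{-\alpha}$ with $K>0$ and $2<\alpha<4$, and put
$\pi_n=Kpn^{1-\alpha/2}$. The following hold for suitable constants $c_n$.
\begin{itemize}
\item[\rm(i)] If $\pi_n\to\infty$, then $(\cL-c_n)/\sqrt{\pi_n}$ is asymptotically normal with mean
zero and variance $\frac\alpha2\int_0^\infty\log^2(1+y)\,y^{-1-\alpha/2}dy$.
\item[\rm(ii)] If $\pi_n\to\pi_*\in(0,\infty)$, then $\cL-c_n$ converges to an infinitely divisible
law with no Gaussian part, whose L\'evy measure lives on $(0,\infty)$ and gives mass
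$\pi_*(e^y-1)^{-\alpha/2}$ to $(y,\infty)$.
\item[\rm(iii)] If $\pi_n\to0$, then $(\cL-c_n)/\pi_n^{2/\alpha}$ converges to a spectrally
positive stable law of index $\alpha/2$.
\end{itemize}
\end{corollary}

Normality can fail even for square matrices with light polynomial tails.

\begin{example}\label{ex1}
There are a law with $\E|\xi|^r<\infty$ for all $r<4$, a sequence $n_j\to\infty$ and constants
$c_j$ such that, along $p=n=N=n_j$, the variable $(\cL-c_j)/(\log n_j)^{2/3}$ converges to the
Poisson law with mean one.
\end{example}

\section{Estimation of the Log Determinant}\label{sec:est}

The estimator $\hat T=\log\det\hat\Sigma-\tau_{n,p}$ of $\log\det\Sigma$ is shown in \cite{CLZ} to
be asymptotically minimax for Gaussian data when $p/n\to0$. Theorems \ref{thm1} and \ref{thm2}
determine exactly when it remains consistent for other data.

\begin{corollary}[Consistency]\label{cor5}
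$\hat T-\log\det\Sigma\to0$ in probability if and only if $pa_n/n\to0$.
\end{corollary}

With a finite fourth moment the condition is $p=o(n)$. With power tails of index $\alpha\in(2,4)$
it is $p=o(n^{\alpha/2-1})$.

\section{Discussions}\label{sec:disc}

The proof uses Girko's method of perpendiculars. Several other ingredients also have precedents.
The Gaussian replacement of the last rows appears in \cite{Girko,NV}, and the resolvent bound on
the diagonal of a projection in \cite{BPZ,WHP}. The splitting of a self-normalized quadratic form
into diagonal and off-diagonal parts is used in \cite{HP,LLXZ}. Talagrand's inequality was applied
to distances from subspaces in \cite{TV}.

Two further steps remove the moment assumptions. When the tails are light, we compare each row with
its Gaussian counterpart conditionally on its unordered entries. This preserves the exact law of
the row norms and gives polynomial accuracy. When the tails are heavy, we do not expand the
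conditional means at all. Instead, the Efron--Stein inequality shows that the log determinant of
the normalized rows fluctuates less than the sum of the log norms.

Some questions are left open. We have no closed formula for $b_{n,p}$ outside the range of Theorem
\ref{thm2}(i), and the exponent $c$ is not optimized. Exchangeability within rows is essential to
the argument, so the results of \cite{LSSX} for non-identically distributed entries are not
contained in ours.

\section{Proofs}\label{sec:proofs}

We may assume that $n$ is large. The constants $C,c>0$ may depend on the law of $\xi$, and
$c_0=1/32$. Write
\[
\eps=\eps_n,\qquad u=N\eps=\E\min(\xi^4,N^2),\qquad \Lambda=p\eps,\qquad L=\log(e/\eps).
\]
Then $c\le u\le N$, $u\le Ca_n$ and $L\le C\log N$. Let
$\cC(Y,\lambda)=\sup_y\Pp(y\le Y\le y+\lambda)$, and let $\tilde Y$ be the difference of two
independent copies of $Y$. We use the following known facts; see \cite{Petrov} for (F1) and the
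smoothing inequality, and \cite{Raic} for (F2).

\begin{itemize}
\item[(F1)] (Esseen) For independent $Y_i$,
$\cC(\sum Y_i,\lambda)\le C\lambda\{\sum\E\min(\tilde Y_i^2,\lambda^2)\}^{-1/2}$.
\item[(F2)] If $Y_i\in\mathbb R^d$ are independent and centered, and $\sum Y_i$ has covariance
$I_d$, then its law and $\cN(0,I_d)$ differ by at most $(42d^{1/4}+16)\sum\E|Y_i|^3$ on convex sets.
\item[(F3)] Suppose that $Y'$ has a density bounded by $K$, that $\E|Y|+\E|Y'|\le CN$, and that
$|\E e^{isY}-\E e^{isY'}|\le\delta$ for $|s|\le s_0$, where $1\le s_0\le N^2$. Then
$d_K(Y,Y')\le C(\delta\log N+K/s_0+1/N)$. This is Esseen's smoothing inequality, with the bound
$CN|s|$ used for $|s|\le N^{-2}$.
\item[(F4)] $d_K(Y,Y')\le\cC(Y',\lambda)+\Pp(|Y-Y'|>\lambda)$.
\end{itemize}
The Efron--Stein inequality \cite{BLM} is used in the form $\Var F\le\sum_i\E|F-F_i|^2$, where
$F_i$ does not depend on the $i$th independent variable.

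\medskip\noindent\emph{Perpendiculars.}
Let $E_0=\{0\}$ if $N=n$, and $E_0=\mathbb R\one$ if $N=n+1$. Obtain $E_k$ by adjoining $x_k$ to
$E_{k-1}$; if $x_k\in E_{k-1}$, adjoin instead the first coordinate vector outside $E_{k-1}$. The
projection $P_k$ onto $E_{k-1}^\perp$ has rank $m_k$ and depends only on the preceding rows. Put
\[
Q_k=\frac{x_k^TP_kx_k}{m_k},\quad D_k=\frac{|x_k|^2}N,\quad \ell_k=\log\max(D_k,c_0),\quad
\theta_k^*=\log\frac{NB_k}{m_k},
\]
\[
\theta_k=\log(Q_k/D_k)\,1\{Q_k\ge c_0,\ D_k\ge c_0\},\quad S_p=\sum_{k\le p}\ell_k,\quad
H=\sum_{k\le p}\log\frac{m_k}n .
\]
The base-times-height formula and the definition of $\bar\cM$ give
\[
\cL=H+\sum_k\log Q_k,\qquad \bar\cM=H+S_p+\sum_k\theta_k^* .
\]
We drop the index $k$ when a single row is considered, and put $\nu=1/m-1/N$. The moments of the
beta law show that $W^*=e^{\theta^*}-1$ satisfies
\begin{equation}\label{beta1}
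\E W^*=0,\qquad \E W^{*2}=\frac{2\nu N}{N+2},\qquad \E|W^*|^3\le C\nu^{3/2}.
\end{equation}
The cumulants of $\log B$ are $\psi^{(j-1)}(m/2)-\psi^{(j-1)}(N/2)$, so
\begin{equation}\label{beta2}
|\E\theta^*|\le C/m,\qquad 2\nu\le\Var\theta^*\le C\nu,\qquad
\E|\theta^*-\E\theta^*|^3\le Cm^{-3/2}.
\end{equation}
For $k\ge3$ the density of $\theta_k^*$ is log-concave. Log-concavity is preserved by convolution,
and a log-concave density is bounded by the reciprocal of the standard deviation. Hence
\begin{equation}\label{dens}
\textstyle\sum_{k\le q}\theta_k^*\ \text{ has a density bounded by } CN/q\qquad(3\le q\le p).
\end{equation}

\noindent\emph{Truncation.}
For a row $x$ let $\Theta=\{\max_j x_j^2\le N\}$, so that $\Pp(\Theta^c)\le\eps$. Write $\E'$ for
expectation given $\Theta$. Given $\Theta$, we have $x=y+\mu_0\one$, where the $y_j$ are i.i.d.\
and centered, and
\[
v^2:=\E'y_1^2\to1,\qquad \E'y_1^4\le Cu,\qquad
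|\mu_0|\le C\,\Pp(\xi^2>N)^{1/2}\le C\sqrt{\eps/N}.
\]
In particular $\E'(a^Tx)^4\le Cu$ whenever $|a|\le1$.

\medskip
We begin with four lemmas.

\begin{lemma}\label{lem1}
If $x$ is a vector of independent copies of $\xi$ and $0\le A\le I$ is deterministic, then
$\Pp(x^TAx\le c_0\tr A)\le Ce^{-c\tr A}$.
\end{lemma}

\begin{proof}
Choose $K$ with $\Pp(|\xi|\le K)\ge1/2$ and $\Var(\xi\mid|\xi|\le K)\ge1/2$. Let
$J=\{j:|x_j|\le K\}$. By Chernoff's bound, $\sum_{j\in J}A_{jj}\ge\tr A/4$ except with probability
$e^{-\tr A/16}$. Condition on such a $J$ and on the coordinates outside it. The function
$f=|A^{1/2}x|$ is convex and $1$-Lipschitz, and $\E f^2\ge\tr A/8$. Talagrand's inequality
\cite{BLM} gives $\Pp(|f-\mathrm{Med}f|>s)\le4e^{-s^2/(16K^2)}$. Thus
$\mathrm{Med}f\ge\sqrt{\tr A/8}-C$, and the claim follows since
$\sqrt{c_0\tr A}=\frac12\sqrt{\tr A/8}$.
\end{proof}

In particular $\Pp(Q_k<c_0)\le Ce^{-cm_k}$ and $\Pp(D_k<c_0)\le Ce^{-cN}$. So $\cM$ may be replaced
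by $\bar\cM$ throughout. For a projection $P$ of rank $m$, define
\[
\Delta(P)=\frac1N\sum_j\Big(\frac{NP_{jj}}m-1\Big)^2=\frac N{m^2}\sum_jP_{jj}^2-1,\qquad
\Delta_k=\Delta(P_k).
\]

\begin{lemma}\label{lem2}
Let $P=P_k$ and $m=m_k$.
\begin{itemize}
\item[\rm(a)] If $m\ge N/2$, then $\E\Delta_k\le C\eps k/N$.
\item[\rm(b)] If $m\ge\sqrt N$, then $\E\Delta_k\le CL\{\eps+(\sqrt N/m)^{2/3}\}$.
\item[\rm(c)] For all $m$, $\E\Delta_k\le C(1+\sqrt N/m)^{4/3}$.
\item[\rm(d)] If $m\le\sqrt N$, then $\Pp(\max_jP_{jj}>N^{-2/5})\le CNe^{-cN^{1/5}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $K$ be the projection onto the orthogonal complement of $E_0,x_1,\dots,x_{k-1}$. By Lemma
\ref{lem1}, $K=P$ except with probability $CNe^{-cN}$. Define $K^{(i)}$ in the same way with $x_i$
omitted. Then $K^{(i)}-K=\omega\omega^T$, where $\omega=K^{(i)}x_i/|K^{(i)}x_i|$, or $\omega=0$ if
the denominator vanishes. Always $\sum_j\omega_j^4\le1$, so Lemma \ref{lem1} and truncation give
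\[
\E\sum_j\omega_j^4\le\eps+Ce^{-cN}+CN^{-2}\sum_j\E'(K^{(i)}x_i)_j^4\le C\eps .
\]
By Efron--Stein, $\sum_j\Var K_{jj}\le Ck\eps$. Now $\E K_{jj}$ does not depend on $j$, and
$a=m/N$ minimizes $\sum_j(P_{jj}-a)^2$. This proves (a), and also (b) and (c) when $m\ge N/2$.

Now let $m<N/2$. The matrix $X_*$ of the first $k-1$ rows has at least $N/4$ rows. For $\eta>0$ put
$R=R_\eta=\eta(X_*^TX_*+\eta)^{-1}$. Then $P\le R_\eta$, and $R_\eta$ increases with $\eta$. Write
$X_*=(w,Y)$, where $w$ is the first column, and put $G=\eta(YY^T+\eta)^{-1}$ and $T=\tr G$. The
Sherman--Morrison and Schur complement formulas give
\[
R_{11}=\frac\eta{\eta+w^TGw},\qquad G_{ii}=\frac\eta{\eta+Y_i^TR^{(i)}Y_i}.
\]
Here $Y_i$ is the $i$th row of $Y$, and $R^{(i)}=\eta(Y_{(i)}^TY_{(i)}+\eta)^{-1}$ is formed from
the other rows. We have $\tr R^{(i)}=N-k+1+\tr\eta(Y_{(i)}Y_{(i)}^T+\eta)^{-1}$, and the last trace
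is at most $T$ by interlacing. Thus $m\le\tr R^{(i)}\le2m+T$, and Jensen's inequality yields
$\E T\ge(N/4)\eta/(\eta+2m+\E T)$. It follows that
\begin{equation}\label{ET}
\E T\ge\rho t/13\qquad\text{if }\eta=\rho t^2/N,\quad m\le t\le N,\quad0<\rho\le1 .
\end{equation}
Replacing one column of $Y$ changes $T$ by at most one. By the bounded differences inequality,
$\Var T\le N$ and $\Pp(T\le\E T-s)\le e^{-2s^2/N}$. Take $\rho=1$ in \eqref{ET}, apply Lemma
\ref{lem1} to $w^TGw$, and use monotonicity in $\eta$. We obtain
\begin{equation}\label{tail}
\Pp\big((R_\eta)_{11}>Ct/N\big)\le Ce^{-ct^2/N}\qquad(t\ge m,\ \eta\le m^2/N),
\end{equation}
the case $t>N$ being trivial. The same holds for each diagonal entry, which gives (d).

The variables $Z_j=NP_{jj}/m$ have average one, and $\E Z_j^4\le C(1+\sqrt N/m)^4$ by \eqref{tail}.
H\"older's inequality gives $N^{-1}\sum Z_j^2\le(N^{-1}\sum Z_j^4)^{1/3}$, and (c) follows.

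For (b), take $\rho=(\sqrt N/m)^{2/3}$, $\eta=\rho m^2/N$ and $Z=NR_{11}/m$. Then
\[
\E\Delta_k\le(\E Z)^2-1+\Var Z .
\]
By Lemma \ref{lem1}, $\max_iG_{ii}\le C\rho m/N$ except with probability $CNe^{-c\sqrt N}$.
Together with \eqref{ET}, this shows $\E T\asymp\rho m$. Since $\tr R\le m+1+T$ and $1/m\le\rho$,
we get $\E Z\le1+C\rho$.

Put $\Xi=w^TGw$ and $\Xi_0=v^2\E T$. Condition on a $Y$ for which the bound on $\max_iG_{ii}$
holds, and on $\max_iw_i^2\le N$. The variance formula for quadratic forms gives
\[
\E'(\Xi-v^2T)^2\le C\Big(u\sum_iG_{ii}^2+\tr G^2+1\Big)\le C(\eps\rho^2m^2+N).
\]
Since $\Var T\le N$ and $N/(\rho m)^2=\rho$, it follows that
\[
\E\min\{1,(\Xi/\Xi_0-1)^2\}\le C(\eps+\rho).
\]
The number $z_0=(N/m)\eta/(\eta+\Xi_0)$ is at most $C$, and
$|Z-z_0|\le(Z+C)\min\{1,|\Xi/\Xi_0-1|\}$. By \eqref{tail}, $\Pp(Z>Cs)\le Ce^{-cs^2}$ for $s\ge1$.
Splitting according to whether $Z^2$ exceeds a large multiple of $L$, we find
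$\Var Z\le CL(\eps+\rho)$.
\end{proof}

\begin{lemma}\label{lem3}
Let $P$ be a deterministic projection of rank $m$, let $\Delta=\Delta(P)$, and define
$Q,D,\ell,\theta$ from a row $x$ as above. Put $\Omega=\{D\ge c_0\}$ and, on $\Omega$, $W=Q/D-1$.
Then
\begin{gather}
\E\theta^2\le C\min\{1,\ \nu+m^{-2}+L^2\eps\Delta\},\qquad
|\E\theta|\le C\min\{1,\ m^{-1}+L^2\eps\Delta\},\label{mom}\\
\E\theta\le C/m-c\,\Pp(\Omega,\ W\le-1/2).\label{neg}
\end{gather}
Moreover, for all real $s$,
\begin{equation}\label{cf}
\big|\E\max(Q,c_0)^{is}-\E e^{is\ell}\,\E e^{is\theta^*}\big|
\le C(1+|s|)^3\big\{(u/m)^{3/2}+\eps\Delta+\sqrt{\eps\Delta/m}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We work on $\Omega$. Put $z=x/\sqrt D$, $\kappa=N^{-2}\sum z_j^4$ and $t=N^{-1/2}\sum z_j$. Then
$1/N\le\kappa\le1$, and
\begin{equation}\label{kt}
\E\kappa1_\Omega\le C\eps,\qquad \E t^81_\Omega\le C .
\end{equation}
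The first bound follows from $z_j^4/N^2\le\min\{1,x_j^4/(c_0N)^2\}$. For the second, note that
\[
|t|\le(c_0N)^{-1/2}\Big|\sum_jx_j1\{x_j^2\le N\}\Big|+\#\{j:x_j^2>N\}^{1/2}.
\]
The truncated sum has mean at most $\sqrt N$ in absolute value and variance at most $N$, and the
count has mean at most one. Bernstein's inequality applies to both.

Let $P^\circ$ be the off-diagonal part of $P$, so that $\|P^\circ\|\le1$. Write $W=V+U$, where
\[
V=\sum_j(P_{jj}/m-1/N)z_j^2,\qquad U=z^TP^\circ z/m .
\]
Let $\cS$ be the $\sigma$-field generated by the unordered coordinates of $x$. Given $\cS$, the
coordinates are in uniformly random order. Therefore
\begin{equation}\label{perm}
\E[V|\cS]=0,\qquad \E[V^2|\cS]\le2\Delta\kappa,\qquad
\E[U|\cS]=\frac{\one^TP^\circ\one}{N-1}\cdot\frac{t^2-1}m .
\end{equation}
Also $m^2\E[U^2|\cS]=2A_2\beta_2+4A_3\beta_3+A_4\beta_4$. Here $\beta_2,\beta_3,\beta_4$ are the
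conditional means of $z_1^2z_2^2$, $z_1^2z_2z_3$ and $z_1z_2z_3z_4$, and
\begin{gather*}
A_2=\sum_{j\ne l}P_{jl}^2=m^2(\nu-\Delta/N),\qquad A_3=|P^\circ\one|^2-A_2=O(N),\\
A_4=(\one^TP^\circ\one)^2-4A_3-2A_2=O(N^2).
\end{gather*}
Put $Z_r=\sum_jz_j^r$, so that $Z_1=\sqrt Nt$, $Z_2=N$ and $|Z_r|\le N^{r/2}$ for $r=3,4$. Then
$\beta_2=N(1-\kappa)/(N-1)$, and, with $(N)_r$ the falling factorial,
\begin{align*}
(N)_3\beta_3&=Z_2Z_1^2-2Z_3Z_1-Z_2^2+2Z_4=O(N^2(1+t^2)),\\
(N)_4\beta_4&=Z_1^4-6Z_1^2Z_2+3Z_2^2+8Z_1Z_3-6Z_4=O(N^2(1+t^4)).
\end{align*}
Consequently
\begin{equation}\label{U2}
\E[U^2|\cS]=2\nu+O\big(\nu\kappa+\Delta/N+(1+t^4)/m^2\big),
\end{equation}
and $\Delta/N\le\nu$ because $A_2\ge0$.

Let $g=1+\log^+D$. Since $\Pp(\log D>s)\le e^{-s}$, all moments of $g$ are bounded. Splitting at
$\log D=L$ gives $\E g^2\kappa1_\Omega\le CL^2\eps$. Hence
\[
\E g^2W^21_\Omega\le C(\nu+m^{-2}+L^2\eps\Delta).
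\]
On $\Omega\cap\{Q\ge c_0\}$ we have $\theta=\log(1+W)\ge-Cg$, and therefore
\[
|\theta|\le Cg|W|,\qquad c\,1\{W\le-1/2\}\le W-\theta\le CgW^2 .
\]
On $\Omega\cap\{Q<c_0\}$, an event of probability at most $Ce^{-cm}$, we have $|W|\le1$. Further,
$|\E W1_\Omega|\le C/m$ by \eqref{kt} and \eqref{perm}, and $|\theta|\le C+\log^+Q+\log^+D$ with
$\E Q=\E D=1$. These facts prove \eqref{mom} and \eqref{neg}.

For \eqref{cf}, put $h=D^{is}1_\Omega$, which is $\cS$-measurable. With $0^{is}=0$, for all
$w\ge-1$,
\begin{equation}\label{taylor}
\big|(1+w)^{is}-1-isw-\tfrac12is(is-1)w^2\big|\le C(1+|s|)^3\min(w^2,|w|^3).
\end{equation}
We take $w=W$, multiply by $h$, and estimate the terms in turn.

First, $t^2-1=Y/D$, where $Y=N^{-1}\sum_{j\ne l}x_jx_l$ has mean zero and variance at most $2$. The
function $\max(D,c_0)^{is-1}$ equals $h/D$ on $\Omega$. It changes by at most
$C(1+|s|)\min(1,x_j^2/N)$ when $x_j$ is set to zero. By Efron--Stein,
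$\Var(h/D)\le C(1+|s|)^2\eps$. So \eqref{perm} and the Cauchy--Schwarz inequality give
\[
|\E hW|\le C(1+|s|)\sqrt\eps/m .
\]
Second, by \eqref{kt}--\eqref{U2},
\[
\E hW^2=2\nu\,\E h+O\big(\eps/m+m^{-2}+\eps\Delta+\sqrt{\eps\Delta/m}\big).
\]
Third, $\min(W^2,|W|^3)\le C(V^2+U^21_{\Theta^c}+|U|^31_\Theta)$. As $\Theta\in\cS$, the first two
terms have expectation at most $C(\eps\Delta+\eps/m+m^{-2})$ on $\Omega$. For the last, apply the
martingale inequality $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$ twice to get
\begin{equation}\label{four}
\E'(y^TP^\circ y)^4\le Cu^2A_2^2 .
\end{equation}
Since $A_2\le m$ and $|\mu_0|\sqrt N\le C$, we have $\E'(x^TP^\circ x)^4\le Cu^2m^2$. Hence
$\E|U|^31_{\Theta\cap\Omega}\le C(u/m)^{3/2}$.

Because $\sqrt\eps/m\le C(u/m)^{3/2}$, we have shown that $\E Q^{is}1_\Omega$ equals
$\{1+is(is-1)\nu\}\E h$ up to the error allowed in \eqref{cf}. By \eqref{beta1} and \eqref{taylor},
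$\E e^{is\theta^*}=1+is(is-1)\nu+O((1+|s|)^3m^{-3/2})$. The cutoffs at $c_0$ cost $Ce^{-cm}$.
\end{proof}

\begin{lemma}\label{lem4}
Suppose that $|\xi|$ is not constant, and put $\zeta_j=\log(1+x_j^2/N)$.
\begin{itemize}
\item[\rm(a)] $\Var(\ell-\sum_j\zeta_j)=o(\eps)$ and $N\E\min(1,\tilde\zeta_1^2)\asymp\eps$.
\item[\rm(b)] $-\E\ell\asymp a_n/n$ and $\E\ell^2+\E|\ell|^3\le Ca_n/n$.
\item[\rm(c)] $\cC(S_p,\lambda)\le C\lambda/\sqrt\Lambda$ for $\lambda\ge1$.
\item[\rm(d)] $\cC(S_p,\rho\sqrt{p/N})\le C(\sqrt\rho+\sqrt\eps)$ for $0<\rho\le1$.
\item[\rm(e)] If $\E\xi^4=\infty$, then $\cC(S_p,K\sqrt{p/N})\to0$ for every fixed $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $a=x_1^2/N$ and $D'=D-a$. If $D'\ge c_0$, setting $x_1=0$ changes $\ell-\sum\zeta_j$ by
\[
|\log(1+a/D')-\log(1+a)|\le C\min(1,a)|\log D'| .
\]
Otherwise, which has probability at most $Ce^{-cN}$, the change is at most $C\log(1+a)$. Since
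$\E[\log^2D';D'\ge c_0]\le C\E|D'-1|\to0$, Efron--Stein gives the first claim.

The upper bound in the second claim follows from $\zeta_1\le a$. For the lower bound, fix $K$ such
that $\xi^2$ is not constant on $\{|\xi|\le K\}$, and let $\xi'$ be an independent copy of $\xi$.
The event $\{|\xi|,|\xi'|\le K\}$ contributes at least $c/N^2$ to $\E\min(1,\tilde\zeta_1^2)$. The
event $\{|\xi|\ge2K,\ |\xi'|\le K\}$ contributes at least $c\,\E[\min(1,\xi^4/N^2);|\xi|\ge2K]$.

(b) Let $\phi(y)=\min(|y|,y^2)$ and $Y_j=(x_j^2-1)/N$, so that $N\E\phi(Y_1)\asymp a_n/n$. Split
each $Y_j$ at $|Y_j|=1$, center both parts, and use $\phi(y+y')\le C(y^2+|y'|)$. This gives
$\E\phi(D-1)\le CN\E\phi(Y_1)$. Conversely, $e^{-y}-1+y\asymp\phi(y)$ for $y\ge-1$, so
\[
C\,\E\phi(D-1)\ge(\E e^{-Y_1})^N-1\ge N\E(e^{-Y_1}-1+Y_1)\ge cN\E\phi(Y_1).
\]
It remains to note that on $\Omega$ we have $D-1-\ell\asymp\phi(D-1)$ and
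$\ell^2+|\ell|^3\le C\phi(D-1)$.

(c) Let $\chi(s)=\E\cos(s\tilde\zeta_1)$. For $0\le s\le1$, part (a) gives $N(1-\chi(s))\le C\eps$,
and so $1-\chi(s)^N\ge N(1-\chi(s))/2$. Integrate over $s$, using
$\int_0^1(1-\cos sy)\,ds\asymp\min(1,y^2)$. This gives
$\E\min\{1,(\sum_j\tilde\zeta_j)^2\}\ge c\eps$. By (a), $\E\min(1,\tilde\ell^2)\ge c\eps$ as well.
Now apply (F1).

(d) Let $q(y)=\E\min\{(\xi^2-\xi'^2)^2,y^2\}$. By truncation and Chebyshev's inequality,
$\Pp(D\notin(c_0,2])\le C\eps$. Applying (F1) to $\sum x_j^2$, we get
\begin{equation}\label{oneconc}
\cC(\ell,\lambda)\le C\lambda\sqrt{N/q(N\lambda)}+C\eps\qquad(1/N\le\lambda\le1).
\end{equation}
Hence $\cC(\ell,\lambda)\le C(\lambda\sqrt N+\sqrt\eps)$ for all $\lambda\le1$. This proves (d)
when $p<1/\rho$, since $\cC(S_p,\cdot)\le\cC(\ell,\cdot)$. It also shows that
$\Pp(|\tilde\ell|>c/\sqrt N)\ge1/2$. For $p\ge1/\rho$, apply (F1) with
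$\lambda=\sqrt{\rho p/N}\ge N^{-1/2}$.

(e) Now $q(y)\to\infty$, so \eqref{oneconc} gives $\cC(\ell,K'/\sqrt N)\to0$ for every fixed $K'$.
This suffices along subsequences on which $p$ is bounded. If $p\to\infty$, then (F1) gives
$\limsup\cC(S_p,K\sqrt{p/N})\le CK/K'$, and $K'$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix $\gamma=10^{-3}$. Write $\E_{k-1}$ for expectation given the first $k-1$ rows. Separating the
martingale part from the conditional means, we have, for any set $I$ of indices,
\begin{equation}\label{mart}
\E\Big|\sum_{k\in I}\theta_k\Big|\le\sum_{k\in I}\E|\E_{k-1}\theta_k|
+\Big(\sum_{k\in I}\E\theta_k^2\Big)^{1/2}.
\end{equation}
There are four cases. In all but the first we take $b_{n,p}=0$.

\medskip\noindent\textbf{Case 1: $\Lambda\ge\eps^{-\gamma}$.}
Here $|\xi|$ is not constant. Since $u\ge\Lambda\ge(N/u)^\gamma$, we have $u\ge N^{\gamma/2}$. If
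$p>N/2$, then $\Lambda\asymp u$. Put
\[
m_*=\big\lceil\eps^{\gamma/4}\sqrt{N/\eps}\,\big\rceil\in[\sqrt N,N/2],\qquad
p_0=\max\{k\le p:m_k\ge m_*\},\qquad F=\sum_{k\le p_0}\theta_k,
\]
and let $b_{n,p}=\E F$.

When none of its indicators vanishes, $F$ is, up to a constant, the log Gram determinant of the
vectors $P_1x_k/|x_k|$, $k\le p_0$. It is then symmetric in these rows. So moving row $i$ to
position $p_0$ leaves $F$ unchanged, except with probability $CNe^{-c\sqrt N}$. This event is
negligible because $\E F^4\le CN^4$. After the move, only the last summand depends on row $i$, and
it has the law of $\theta_{p_0}$. Efron--Stein and \eqref{mom} give
\[
\Var F\le2p_0\E\theta_{p_0}^2+1\le C\big(1+p_0/m_{p_0}+L^2\Lambda\,\E\Delta_{p_0}\big).
\]
By Lemma \ref{lem2}(a) and (b), $\E\Delta_{p_0}\le C\eps^{1/4}$. If $p\le N/2$, then
$p_0/m_{p_0}\le1$. Otherwise $p_0/m_{p_0}\le\sqrt u\,\eps^{-\gamma/4}\le u\eps^{\gamma/4}$. In both
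situations,
\begin{equation}\label{varF}
\Var F\le C\eps^{\gamma/4}\Lambda .
\end{equation}

Rows with $k>p_0$ occur only if $p>N/2$. By \eqref{mart}, \eqref{mom} and Lemma \ref{lem2}(c),
\begin{align*}
\E\Big|\sum_{k>p_0}\theta_k\Big|
&\le C\sum_{m\le m_*}\Big[\frac1m+\min\big\{1,L^2\eps(1+\sqrt N/m)^{4/3}\big\}\Big]\\
&\le C\big\{\log N+L^2\eps m_*+(L^2\eps)^{3/4}\sqrt N\big\}\le C\eps^{\gamma/8}\sqrt\Lambda .
\end{align*}

Next we compare $\log Q_k$ with $\ell_k+\theta_k$. By Lemma \ref{lem1}, they agree for all $k$ with
$m_k\ge\log^2N$, except with probability $C/N$. For each remaining $k$, choose a unit vector
$\omega$ in the range of $P_k$, depending only on $P_k$. By Lemma \ref{lem2}(d) we may assume that
$\max_j|\omega_j|\le N^{-1/5}$. Then (F1) gives $\Pp(|\omega^Tx_k|\le N^{-1/5})\le CN^{-1/5}$.
Together with Markov's inequality, this shows that all the remaining $Q_k$ and $D_k$ lie in
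$[1/N,N]$, except with probability $CN^{-1/6}$. Their total discrepancy is then at most
$C\log^3N\le C\eps^{\gamma/8}\sqrt\Lambda$, since these rows occur only if $p>N/2$.

Finally, $\E|\sum_k\theta_k^*|\le C\eps^{\gamma/8}\sqrt\Lambda$ by \eqref{beta2}. Take
$\lambda=\eps^{\gamma/16}\sqrt\Lambda\ge1$. By Markov's inequality, both $\cL-b_{n,p}$ and
$\bar\cM$ are within $\lambda$ of $H+S_p$, except with probability $C\eps^{\gamma/16}$. Now (F4)
and Lemma \ref{lem4}(c) give $d_K(\cL,\cM+b_{n,p})\le C\eps^{\gamma/16}$.

\medskip\noindent\textbf{Case 2: $\Lambda<\eps^{-\gamma}$, $p\le N\eps^\gamma$, and $|\xi|$ is not
constant.}
Now $\nu\le Cp/N^2$ and $\E\Delta_k\le C\eps p/N$ for every row, and
$L^2\eps\Lambda\le C\eps^\gamma$. By \eqref{mom},
\[
\sum_k\E\theta_k^2\le C\Big(\frac{p^2}{N^2}+L^2\eps\Lambda\frac pN\Big)\le C\eps^\gamma\frac pN,
\qquad \sum_k\E|\E_{k-1}\theta_k|\le C\frac pN .
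\]
Thus $\E|\sum\theta_k|\le C\eps^{\gamma/2}\sqrt{p/N}$, and the same bound holds for
$\sum\theta_k^*$. Also $\cL=H+S_p+\sum\theta_k$ except with probability $CNe^{-cN}$. Apply (F4) and
Lemma \ref{lem4}(d) with $\rho=\eps^{\gamma/4}$ to get $d_K(\cL,\cM)\le C\eps^{\gamma/8}$.

\medskip\noindent\textbf{Case 3: $\Lambda<\eps^{-\gamma}$ and $p>N\eps^\gamma$.}
Here $u<\eps^{-2\gamma}\le CN^{2\gamma}$ and $p\ge cN^{1-\gamma}$. Put $M=N^{1/20}$ and
$p_1=\max\{k\le p:m_k\ge M\}\ge p/2$. Define
\[
Y=\sum_{k\le p_1}\log\max(Q_k,c_0),\qquad Y'=\sum_{k\le p_1}(\ell_k+\theta_k^*).
\]
By Lemma \ref{lem2}(b) and (c),
$\cE:=\eps\sum_{k\le p_1}\E\Delta_k\le CL\eps(u+N^{2/3})\le CN^{-1/4}$. Replace the summands of $Y$
by those of $Y'$ one at a time, starting with the last, and apply \eqref{cf} conditionally on the
earlier rows. This gives
\[
|\E e^{isY}-\E e^{isY'}|\le C(1+|s|)^3\big(u^{3/2}M^{-1/2}+\cE+\sqrt{\cE\log N}\big)
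\le C(1+|s|)^3N^{-1/50}.
\]
By \eqref{dens}, the density of $Y'$ is at most $CN^\gamma$. So (F3) with $s_0=N^{1/250}$ gives
$d_K(Y,Y')\le CN^{-1/500}$. Note that $Y=\sum_{k\le p_1}\log Q_k$ except with probability
$Ce^{-cM}$.

Now let $k>p_1$ and $m=m_k$. Condition on the earlier rows; by Lemma \ref{lem2}(d) we may assume
$\max_j(P_k)_{jj}\le N^{-2/5}$. Write $P_k=OO^T$, where $O$ is $N\times m$ with orthonormal columns
and rows $o_j$. Given $\Theta$, we have $O^Tx_k=\sum_jy_jo_j+\mu_0O^T\one$. The sum has covariance
$v^2I_m$, and $\sum_j\E'|y_jo_j|^3\le Cu^{3/4}mN^{-1/5}$. The shift has norm at most $C\sqrt\eps$,
so it changes the Gaussian law by at most $C\sqrt\eps$ in total variation. By (F2), conditionally
on the earlier rows,
\[
d_K(Q_k,\ v^2\chi_m^2/m)\le C\big(m^{5/4}u^{3/4}N^{-1/5}+\sqrt\eps\big).
\]
Adding an independent variable does not increase $d_K$. We may therefore replace $Q_p$, then
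$Q_{p-1}$, and so on down to $Q_{p_1+1}$, by independent variables $v^2\chi^2_{m_k}/m_k$. The total
cost is at most $CN^{-1/20}$.

Since $\chi^2_{m_k}/m_k$ has the law of $e^{\theta_k^*}\chi_N^2/N$ with independent factors,
$\cL-H$ is within $CN^{-1/500}$ in $d_K$ of
\[
Y'+\sum_{k>p_1}\big\{\theta_k^*+\log(v^2\chi^2_{N,k}/N)\big\},
\]
where the $\chi^2_{N,k}$ are independent $\chi^2_N$ variables. By truncation and Chebyshev's
inequality, both $\ell_k$ and $\log(v^2\chi^2_{N,k}/N)$ are within $CN^{-1/4}$ of $\log v^2$,
except with probability $CuN^{-1/2}$. By (F4) and the density bound, exchanging them costs at most
$CM(N^{\gamma-1/4}+uN^{-1/2})$. Hence $d_K(\cL,\cM)\le CN^{-1/500}\le C\eps^{1/500}$.

\medskip\noindent\textbf{Case 4: $|\xi|=1$ and $p\le N^{1-\gamma}$.}
Now the entries are symmetric signs, $\eps=1/N$ and $D_k=1$. Both $\nu$ and $\E\Delta_k$ are at
most $Cp/N^2$.

Suppose first that $p\ge N^{1/10}$. Given $P_k$, the variable $W=Q_k-1$ has mean zero and variance
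$2(\nu-\Delta_k/N)$, and its third absolute moment is at most $C\nu^{3/2}$ by \eqref{four}. Define
$Y,Y'$ as in Case 3 with $p_1=p$. Using \eqref{beta1} and \eqref{taylor}, the same replacement
argument gives
\[
|\E e^{isY}-\E e^{isY'}|\le C(1+|s|)^3p^{5/2}N^{-3}.
\]
By \eqref{dens} and (F3) with $s_0=Np^{-9/10}$, we get
$d_K(\cL,\cM)\le Cp^{-1/10}\le C\eps^{1/100}$.

Suppose next that $p<N^{1/10}$. Let $\Pi=I-P_k$, which has rank $r\le p$. Then
$m_kQ_k=N-x_k^T\Pi x_k$. We have $\E\sum_j\Pi_{jj}^2\le r^2/N+N\E\Delta_k\le Cp^2/N$, and so
$\E\sum_j\Pi_{jj}^{3/2}\le Cp^{3/2}N^{-1/2}$ by Cauchy--Schwarz. By (F2), the conditional
Kolmogorov distance between $x_k^T\Pi x_k$ and $\chi_r^2$ has mean at most $Cp^{7/4}N^{-1/2}$. On
the other hand, $N(1-B_k)$ is the squared norm of $r$ coordinates of a uniform point on the sphere
of radius $\sqrt N$ in $\mathbb R^N$. Those coordinates are within $2(r+3)/(N-r-3)$ of $\cN(0,I_r)$
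in total variation \cite{DF}. Replacing the rows one at a time gives
$d_K(\cL,\cM)\le Cp^{11/4}N^{-1/2}\le C\eps^{1/5}$. \qed

\subsection{Proof of Theorem \ref{thm2}}

(i) Only Case 1 needs attention. By \eqref{mom} and Lemma \ref{lem2}(a) and (b),
\[
|b_{n,p}|\le
\begin{cases}
C(1+L^2\eps\Lambda),&p\le N/2,\\
C\{\log N+L^3\Lambda(\eps+N^{-1/3})\},&p>N/2 .
\end{cases}
\]
Since $p\eps^3\le\eps^\delta$, both bounds give
$|b_{n,p}|/\sqrt\Lambda\le C(\eps^{\gamma/8}+L^3\eps^{\delta/6})$. By (F4) and Lemma
\ref{lem4}(c), removing $b_{n,p}$ costs at most $C\eps^{c_\delta}$. If $\E|\xi|^r<\infty$ with
$8/3<r\le4$, then $\eps\le CN^{1-r/2}$. So $n\le\eps^{\delta-3}$ for a small fixed $\delta$ and all
large $n$.

(ii) Here $\eps\asymp a_n/n\asymp N^{1-\alpha/2}$, and Case 1 applies. Call $(i,j)$ a \emph{spike}
if $x_{ij}^2\ge48N$ and $\sum_{l\ne j}x_{il}^2\le2N$. This event has probability of order $\eps/N$,
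and a row contains at most one spike.

If $(i,j)$ is a spike and $i<k$, then $P_kx_i=0$. With $e_j$ the $j$th coordinate vector, this
gives $(P_k)_{jj}\le|e_j-x_i/x_{ij}|^2\le1/24$. If $(k,j)$ is also a spike, then
\[
|P_kx_k|\le|x_{kj}|/\sqrt{24}+\sqrt{2N}\le|x_k|/\sqrt6 .
\]
For $k\le N/2$ it follows that $Q_k/D_k\le1/3$. For $N/4\le k\le N/2$, such a pair of spikes exists
with probability at least $cN\cdot(\eps/N)\cdot\eps=c\eps^2$. So \eqref{neg} gives
\[
b_{n,n}\le C\log N-cN\eps^2 .
\]
By Lemma \ref{lem4}(b) and \eqref{beta2}, $\Var\bar\cM\le CN\eps$. Since $\alpha<8/3$, we have
$N\eps^2/\sqrt{N\eps}\to\infty$. Thus $d_K(\cM+b_{n,n},\cM)\to1$, and Theorem \ref{thm1} completes
the proof. \qed

\subsection{Proofs of the Corollaries and of Example \ref{ex1}}

Write $\sigma=\sigma_{n,p}$ and $\Gamma=\sum_k(\theta_k^*-\E\theta_k^*)$, which is independent of
$S_p$. The expansions of $\psi$ and $\psi'$ give
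\begin{equation}\label{Mbar}
\bar\cM=\tau_{n,p}+\frac pn+O\Big(\frac p{n^2}\Big)+S_p+\Gamma,\qquad
\Var\Gamma=\sigma^2-\frac{2p}n+o(\sigma^2).
\end{equation}
If $p/n\to0$, then $\Var\Gamma=o(\sigma^2)$. If $\liminf p/n>0$, then $\Var\Gamma\asymp\sigma^2$,
and $\Gamma$ is asymptotically normal by \eqref{beta2} and Lyapunov's theorem. We pass to
subsequences whenever convenient. If $|\xi|$ is constant then $S_p=0$. Otherwise, by Lemma
\ref{lem4}(a),
\begin{equation}\label{lin}
S_p=\sum_{k,j}\log(1+x_{kj}^2/N)+\text{constant}+o_P(\sqrt\Lambda).
\end{equation}
Note also that Theorem \ref{thm2}(i) applies whenever $\Lambda\le\eps^{-1}$.

\medskip\noindent\emph{Corollary \ref{cor1}.}
By Lemma \ref{lem4}(a), $s_n^2\ge c(\Lambda+\sigma^2)$. Apply Lindeberg's theorem to the sum in
\eqref{lin}, noting that $0\le\E\zeta\le1/N=o(s_n)$. Together with \eqref{Mbar} and Theorem
\ref{thm1}, this proves the claim with $c_n=b_{n,p}+\E\bar\cM$.

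\medskip\noindent\emph{Corollary \ref{cor2}.}
Let $\limsup p/n<1$, so that $\sigma^2\asymp p/n$. If $\E\xi^4=\infty$, Lemma \ref{lem4}(e) and
Theorem \ref{thm1} rule out \eqref{clz}. If $|\xi|$ is constant, then
$\limsup\Var\bar\cM/\sigma^2<1$, which also rules it out.

In the remaining case Corollary \ref{cor1} applies, by dominated convergence, and we may take
$b_{n,p}=0$. We have $N^2\Var\zeta\to\E\xi^4-1$. Since $N(D-1)^2$ is uniformly integrable,
$N\E\ell\to-(\E\xi^4-1)/2$. So $\cL$ is asymptotically normal with mean
$\tau_{n,p}-(\E\xi^4-3)p/(2n)$ and variance $\sigma^2+(\E\xi^4-3)p/n$. The first claim follows.

Now let $p/n\to1$. Then $\sigma\to\infty$, $\sigma^2\le C\log n$ and $\Gamma/\sigma\toL\cN(0,1)$.
We may assume that $|\xi|$ is not constant. Either of the two conditions implies
$\Lambda\le C\sigma^2$: for $a_n=o(\sigma)$ because $u\le Ca_n$, and for \eqref{clz} by Theorem
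\ref{thm1} and Lemma \ref{lem4}(c). So we may take $b_{n,p}=0$. By independence, \eqref{clz} is
then equivalent to $S_p/\sigma\to0$ in probability. Since $-\E S_p\asymp a_n$ and
$\Var S_p\le Ca_n$, this holds exactly when $a_n=o(\sigma)$.

\medskip\noindent\emph{Corollary \ref{cor3}.}
Here $2\log|\det X|=\cL+n\log n$, $\tau_{n,n}=\log(n-1)!-n\log n+O(1)$ and $\sigma^2\sim2\log n$.
Also
\[
h(\sqrt n)\le u\le a_n\le h(\sqrt n)+\sum_{j\ge0}2^{-j}h\big(\sqrt{2^{j+1}n}\big).
\]
Thus (i) follows from Corollary \ref{cor2}.

If $h(t)=o(\log t)$, then $\Var S_n\le Ca_n=o(\sigma^2)$, which gives \eqref{girko}. Conversely,
\eqref{girko} and independence force $|\E e^{isS_n/\sigma}|\to1$ for all $s$. Hence
$\cC(S_n,\delta\sigma)\to1$ for each $\delta>0$, and Lemma \ref{lem4}(c) gives $u=o(\log n)$. This
proves (ii).

In (iii) we may assume $a_n\le(\log n)^{3/2}$, so that $d_K(\cL,\bar\cM)\le Cn^{-c}$. The
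independent summands of $\bar\cM$ have total variance at least $c\log n$. The sum of their third
absolute central moments is at most $Ca_n$, by \eqref{beta2} and Lemma \ref{lem4}(b). Apply the
Berry--Esseen theorem.

\medskip\noindent\emph{Corollary \ref{cor4}.}
We have $\Lambda\asymp\pi_n$ and $\sigma^2\le C(p/n)\log(en)=o(\pi_n)$. For $y>0$,
\[
pN\,\Pp(\zeta>y)\sim\pi_n(e^y-1)^{-\alpha/2},
\]
and the left side is bounded by a constant times the right side, uniformly in $y$. Part (i) follows
from Corollary \ref{cor1} and dominated convergence. Part (ii) follows from \eqref{lin} and the
classical convergence criterion for triangular arrays \cite{Petrov}.

In (iii) put $d_n=\pi_n^{2/\alpha}\sim(KpN)^{2/\alpha}/N$, so that $\sigma=o(d_n)$. The stable
limit theorem applies to $\sum_k(D_k-1)=N^{-1}\sum_{k,j}(x_{kj}^2-1)$ at the scale $d_n$. No
$x_{kj}^2$ exceeds $K'Nd_n$, except with probability $CK'^{-\alpha/2}$. After truncation at this
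level, $\sum_k(D_k-1)^2$ has mean $O(d_n^2)$ for fixed $K'$. Hence
$|S_p-\sum_k(D_k-1)|\le C\sum_k(D_k-1)^2=O_P(d_n^2)=o_P(d_n)$.

\medskip\noindent\emph{Corollary \ref{cor5}.}
We have $\hat T-\log\det\Sigma=\cL-\tau_{n,p}$. If $pa_n/n\to0$, then $p/n\to0$ and $\Lambda\to0$.
Consistency follows from Theorem \ref{thm2}(i), \eqref{Mbar} and Lemma \ref{lem4}(b).

Conversely, consistency and Theorem \ref{thm1} imply that $\cC(\Gamma,\delta)\to1$ and
$\cC(S_p,\delta)\to1$ for every $\delta>0$. The first relation forces $p/n\to0$, which suffices if
$|\xi|$ is constant. Otherwise the second gives $\Lambda=O(1)$, so we may take $b_{n,p}=0$, and
$S_p\to0$ in probability. Put $y_n=-\E S_p\asymp pa_n/n$, so that $\Var S_p\le Cy_n$. Chebyshev's
inequality shows that $y_n$ is bounded. Then $S_p$ is bounded in $L^2$, and hence $y_n\to0$.

\medskip\noindent\emph{Example \ref{ex1}.}
Put $t_j^2=n_j\exp\{(\log n_j)^{2/3}\}$. Let $\xi$ be symmetric with $\Pp(|\xi|=t_j)=n_j^{-2}$ for
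$j\ge1$, and place the remaining mass at $\pm t_0$, chosen so that $\E\xi^2=1$. Take $n_1$ large,
and let $n_j$ grow so fast that $\sum_{1\le i<j}t_i^4n_i^{-2}\le\log n_j$ and
$n_j^2\sum_{i>j}n_i^{-2}\to0$. All moments of order less than four are finite.

At $n=n_j$, both $\Lambda$ and $\Var\Gamma$ are $O(\log n)$. In the sum in \eqref{lin}, entries of
modulus less than $t_j$ contribute variance $O(\log n)$, and entries of modulus greater than $t_j$
are absent with probability tending to one. The number of entries of modulus $t_j$ converges to the
Poisson law with mean one, and each contributes $(1+o(1))(\log n)^{2/3}$. Theorem \ref{thm1}
completes the proof. \qed

\end{document}
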